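\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
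\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ov}{\overline}
\newcommand{\wsum}{\mathop{{\sum}^{*}}}

\title{Non-archimedean measures on $\omega$-categorical\\ Hrushovski constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elwes and Macpherson ask whether every $\omega$-categorical $MS$-measurable structure is one-based. We show that the answer is negative once the measure may take values in a non-archimedean ordered field. For any predimension with positive integer weights and any sufficiently slow control function, the $\omega$-categorical Hrushovski construction satisfies all the axioms of Macpherson and Steinhorn with measures in $\Q(\eps)$. In these structures, forking also agrees with being universally measure zero, for ordinary real-valued Keisler measures and over every set. We obtain a structure of $SU$-rank $1$ which is neither one-based nor $MS$-measurable, although every finite set of its measure equations has a positive rational solution.
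\end{abstract}

\section{Introduction}

An $MS$-measurable structure \cite{MS} is one whose definable sets can be counted to leading order: each has a dimension and a positive measure, subject to additivity and Fubini's theorem. In stable theories, counting forces linearity. Superstable $\omega$-categorical structures are one-based \cite{CHL}, and so are unimodular minimal structures \cite{Hr}. Among supersimple $\omega$-categorical structures, Hrushovski constructions show that one-basedness can fail. Elwes and Macpherson \cite{EM} ask whether $MS$-measurability restores it.

Work on this question has so far produced obstructions. Evans \cite{Ev2} uses hypergraph removal to show that certain $\omega$-categorical Hrushovski constructions are not $MS$-measurable. Marimon \cite{Ma1} does the same for other constructions by exhibiting equations which no positive measure satisfies. In \cite{Ma2}, he finds a stronger obstruction. Write $F(A)$ for the formulas which fork over $A$, and $\OO(A)$ for those which are null for every $A$-invariant Keisler measure. In an $\omega$-categorical $MS$-measurable structure these ideals agree over finite sets. By way of a theorem of Jahel and Tsankov \cite{JT}, Marimon shows that their agreement implies a strong independence theorem, and he gives Hrushovski constructions where this fails. Braunfeld, Jahel and Marimon \cite{BJM} later found many one-based structures where the ideals differ.

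These results suggest that the equations of measurability might be incompatible with the failure of one-basedness. We show that they are compatible. Given an ordered field $R$, call a structure $R$-measurable if it satisfies the definition of $MS$-measurability with $R$ in place of $\mathbb{R}$.

\begin{mainthm}
There is an $\omega$-categorical $3$-hypergraph $\M$, supersimple of $SU$-rank $1$ and not one-based, such that:
\begin{enumerate}
\item for an ordered field $R$, the structure $\M$ is $R$-measurable if and only if $R$ is non-archimedean;
\item $F(A)=\OO(A)$ for every small set $A$.
\end{enumerate}
\end{mainthm}

The dimension we construct is $SU$-rank, and measures of sets of equal rank add exactly. No infinitesimal is discarded, in contrast with the monomial semirings used for generalised measurability in \cite{AMSW}. The Keisler measures in (2) are real-valued. We know of no earlier supersimple $\omega$-categorical structure which satisfies (2) and is not one-based.

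The existence statements hold for every predimension with positive integer weights, provided the control function is slow enough (Theorems \ref{FO} and \ref{measurable}). Some such proviso is needed. For $3$-hypergraphs, (2) fails if algebraic closures grow at most doubly exponentially (Proposition \ref{growth}), while it can hold with growth $\exp\exp(O(n\log n))$.

We do not settle the real-valued question of Elwes and Macpherson. Our theorem shows that a positive answer must use the archimedean property of $\mathbb{R}$. In particular, it cannot come from finding, in each structure which is not one-based, finitely many measure equations without a positive solution (Corollary \ref{finite}).

Section \ref{prelim} recalls the definitions. Section \ref{layers} contains the main combinatorial tool, a way of building an algebraic closure one closed subset at a time while keeping all unfinished pieces small. Section \ref{keisler} runs this procedure at random to obtain Keisler measures. In Section \ref{nonarch} we iterate it to solve the measure equations in formal power series, and then cut the solution down to finitely many types in each arity. Section \ref{example} treats $3$-hypergraphs.

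We assume the basics of simple theories, as in \cite{Wa}. Lowercase letters may denote finite tuples. Subsets of a structure carry the induced structure, and $\Aut(D/X)$ is the group of automorphisms of $D$ fixing $X$ pointwise.

\section{Measures and Hrushovski constructions}\label{prelim}

\subsection{Measures}

\begin{definition}\label{Rmeas}
Let $R$ be an ordered field. A structure is \textbf{$R$-measurable} if there is a function $h=(\dim,\mu)$ from its non-empty definable sets to $\mathbb{N}\times R^{>0}$ such that:
\begin{enumerate}
\item for each formula $\phi(x,y)$, the function $a\mapsto h(\phi(x,a))$ takes finitely many values, each on a $\emptyset$-definable set;
\item $h(S)=(0,|S|)$ for finite $S$;
\item if $S,T$ are disjoint, then $h(S\cup T)=h(S)$ when $\dim S>\dim T$, and $h(S\cup T)=(\dim S,\mu(S)+\mu(T))$ when $\dim S=\dim T$;
\item if every fibre of a definable surjection $S\to T$ has value $(k,\nu)$, then $h(S)=(k+\dim T,\nu\mu(T))$.
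\end{enumerate}
For $R=\mathbb{R}$ this is \textbf{$MS$-measurability}.
\end{definition}

We order $\Q(\eps)$ by making $\eps$ a positive infinitesimal. This ordered field embeds in every non-archimedean one.

A \textbf{Keisler measure} is a finitely additive real probability measure on the definable sets in a given variable. A formula is \textbf{universally measure zero} over a small subset $A$ of the monster model if all $A$-invariant Keisler measures vanish on it. In any theory, $F(A)\subseteq\OO(A)$ \cite{CHK}. If $\M$ is countable and $\omega$-categorical and $c$ is finite, an $\Aut(M/c)$-invariant Keisler measure on $\M$ extends uniquely to a $c$-invariant one on the monster model.

\subsection{Hrushovski constructions}

Fix a finite relational language. Each symbol $P$ is interpreted as a family of sets of a fixed size at least two, which we call \textbf{edges}. Fix positive integers $\alpha$ and $\beta_P$. The \textbf{predimension} of a finite structure $X$ is
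\[\delta(X)=\alpha|X|-\sum_P\beta_P|P^X|.\]
We have $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$, with equality exactly when every edge in $X\cup Y$ lies in $X$ or in $Y$. In that case $X\cup Y$ is the \textbf{free amalgam} $X\oplus_{X\cap Y}Y$. We only consider structures in which $\delta$ is non-negative on all finite subsets.

A subset $Y$ of a finite structure $D$ is a \textbf{flat}, written $Y\leq D$, if $\delta(Y')>\delta(Y)$ whenever $Y\subsetneq Y'\subseteq D$. We call $\delta(Y)$ its \textbf{rank}. The following are standard consequences of submodularity \cite[\S6.2.1]{Wa}.
\begin{itemize}
\item The relation $\leq$ is transitive. If $Y\leq D$ and $W\subseteq D$, then $Y\cap W\leq W$.
\item Each $W\subseteq D$ lies in a least flat $\cl_D(W)$. This is the largest superset of $W$ attaining $d_D(W):=\min\{\delta(W'):W\subseteq W'\subseteq D\}$.
\end{itemize}
A proper subflat has smaller rank, so a flat of rank $j$ is the closure of at most $j$ points. Hence
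\begin{equation}\label{count}
D\text{ has at most }(|D|+1)^{\delta(D)}\text{ flats.}
\end{equation}

Let $q:\mathbb{N}\to\mathbb{N}$ satisfy $q(0)=0$, $q(1)\geq1$ and $q(j)\geq2q(j-1)$. Let $\K_n$ be the class of finite structures in which $|Y|\leq q(\delta(Y))$ for all subsets $Y$ with $\delta(Y)\leq n$. It is enough to check this on flats. Put $\K=\bigcap_n\K_n$. The function $q$ is inverse to the usual control function, so a slow control function means a fast $q$. If $\delta(D)\leq n$, then $D\in\K$ if and only if $D\in\K_n$, and this depends only on $q(0),\dots,q(n)$.

\begin{lemma}\label{free}
Let $A,B\in\K$ have a common flat $C$, and let $X=A\oplus_CB$. Then $A,B\leq X$, and a flat of $X$ of rank $j$ contained in neither $A$ nor $B$ has at most $2q(j-1)$ elements. In particular, $X\in\K$.
\end{lemma}
\begin{proof}
For $W\subseteq X$ we have $\delta(W)-\delta(W\cap A)=\delta(W\cap B)-\delta(W\cap C)$, which is positive unless $W\subseteq A$. So $A\leq X$, and likewise $B\leq X$. A flat $W$ contained in neither is the union of its proper subflats $W\cap A$ and $W\cap B$.
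\end{proof}

A finite subset of an infinite structure is called a flat if it is a flat of each finite superset. Lemma \ref{free} and the Fra\"iss\'e--Hrushovski theorem give the following; see \cite{Ev1} or \cite[\S6.2.1]{Wa}.

\begin{fact}\label{generic}
There is a unique countable structure $\M_q$ which is the union of a chain of flats in $\K$ and such that, whenever $A\leq\M_q$ and $A\leq D\in\K$, the structure $D$ embeds over $A$ as a flat of $\M_q$. It is $\omega$-categorical, isomorphisms between its flats extend to automorphisms, and $\acl=\cl$ on finite sets.
\end{fact}

In $\M_q$ we write $d(a)=\delta(\cl(a))$ and $d(b/a)=d(ab)-d(a)$. By submodularity, $0\leq d(b/ac)\leq d(b/c)$.

\section{Building closures one flat at a time}\label{layers}

For $j\geq1$, put
\[s_j=(2q(j-1)+2)^j,\qquad t_j=(s_j+1)^{j+1}.\]
We call $q$ \textbf{admissible} if $q(j)\geq t_j$ for all $j\geq1$, and we assume this until the end of Section \ref{nonarch}. The least admissible function has $\log q(j)=O(j^2\log q(j-1))$, and so $\log\log q(n)=O(n\log n)$.

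\begin{definition}
A finite structure $D\supseteq X$ is a \textbf{thickening} of $X$ if $\delta(D)=\delta(X)$ and $g(W):=\delta(W)-\delta(W\cap X)\geq0$ for all $W\subseteq D$. A subset $W$ is \textbf{tight} if $g(W)=0$.
\end{definition}

By submodularity, $D$ is a thickening of $X$ exactly when $\delta(D)=\delta(X)=d_D(X)$. A thickening of a thickening is a thickening.

Fix a thickening $D$ of $X$. The number $g(W)$ is $\alpha|W\setminus X|$ minus the total weight of the edges which lie in $W$ but not in $X$. So $g$ is submodular. It follows that tight sets are closed under union and intersection, and that an edge in the union of two tight sets lies in $X$ or in one of the two.

For $Y\leq X$, write $\ov Y=\cl_D(Y)$. Since
\[\delta(\ov Y)\leq\delta(Y)\leq\delta(\ov Y\cap X)\leq\delta(\ov Y),\]
the set $\ov Y$ is tight and $\ov Y\cap X=Y$. If $W$ is tight and $W\cap X\subseteq Y$, then $\delta(W\cup Y)=\delta(Y)=d_D(Y)$, so $W\subseteq\ov Y$. Consequently $\ov Y\cap\ov Z=\ov{Y\cap Z}$. Each $S\subseteq D$ therefore has a \textbf{support}, the least $Y\leq X$ with $S\subseteq\ov Y$. The support of a union is the join of the supports in the lattice of flats of $X$. We put
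\[\partial Y=Y\cup\bigcup\{\ov Z: Z\leq Y,\ Z\neq Y\},\]
and let $\CC_Y$ be the family of flats of $D$ whose support is properly contained in $Y$. The set $\partial Y$ is tight. So it is a thickening of $Y$, and $\ov Y$ is a thickening of it.

List the flats of $X$ as $Y_1,\dots,Y_l=X$, with each after its proper subflats. Put $D_0=X$ and $D_i=D_{i-1}\cup\ov{Y_i}$.

\begin{lemma}\label{layer}
\leavevmode
\begin{enumerate}
\item $D_i=D_{i-1}\oplus_{\partial Y_i}\ov{Y_i}$.
\item Suppose $D=D_{i-1}$. Let $E$ be a thickening of $\partial Y_i$ in which the members of $\CC_{Y_i}$ are flats. Then $D'=D\oplus_{\partial Y_i}E$ is a thickening of $X$, with $\cl_{D'}(Y_i)=E$ and $\cl_{D'}(Y_k)=\cl_D(Y_k)$ for $k<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $D_{i-1}\cap\ov{Y_i}=Y_i\cup\bigcup_{k<i}\ov{Y_k\cap Y_i}=\partial Y_i$. Both $D_{i-1}$ and $\ov{Y_i}$ are tight and $X\subseteq D_{i-1}$, so the amalgam is free.

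(2) For $W\subseteq D'$,
\[g(W)=g(W\cap D)+\big(\delta(W\cap E)-\delta(W\cap\partial Y_i)\big),\]
and both terms are non-negative. So $D'$ is a thickening of $X$ in which $D$ and $E$ are tight. Let $k\leq i$ and $W=\cl_{D'}(Y_k)$. By the description of closures through tight sets, $W\cap D=\cl_D(Y_k)$.

If $k=i$, then $W\cap D=\partial Y_i$ by (1). Also $E\subseteq W$, since $E$ is tight and $E\cap X=Y_i$. So $W=E$. If $k<i$, put $Z=Y_k\cap Y_i$. The set $(W\cap E)\cup\cl_D(Z)$ is tight and meets $X$ in $Z$, so it has the same predimension as $\cl_D(Z)$. As $\cl_D(Z)\leq E$, we get $W\cap E\subseteq\cl_D(Z)$. So $W\subseteq D$.
\end{proof}

In the next definition, $\CC$ is the family of flats which are finished and may not grow any further.

\begin{definition}
A \textbf{good pair} of rank $r\geq1$ consists of $X\in\K_{r-1}$ with $\delta(X)=r$, and a family $\CC$ of proper flats of $X$ such that:
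\begin{itemize}
\item $\CC$ contains $\emptyset$ and is closed under taking subflats;
\item every proper flat $Y\notin\CC$ has $|Y|\leq s_{\delta(Y)}$.
\end{itemize}
The pair is \textbf{small} if $|X|\leq t_r$. A \textbf{completion} of $(X,\CC)$ is a thickening $D\in\K_{r-1}$ of $X$ in which the members of $\CC$ remain flats. We write $\E(X,\CC)$ for the class of completions and $\E_0(X,\CC)=\E(X,\CC)\cap\K$.
\end{definition}

A completion lies in $\E_0(X,\CC)$ exactly when it has at most $q(r)$ elements. So $\E_0(X,\CC)$ is finite up to isomorphism over $X$, and it contains $X$ if the pair is small.

The point of the following lemma is that its bound on a flat of rank $j$ depends on $j$ alone, however large $X$ may be.

\begin{lemma}\label{size}
Let $D$ be a thickening of $X$ and let $Y\leq X$ have positive rank. Suppose that $\ov Z\in\K$ for every proper flat $Z$ of $Y$. Then $(\partial Y,\CC_Y)$ is a good pair. If $|Y|\leq s_{\delta(Y)}$, it is small.
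\end{lemma}
\begin{proof}
Replacing $X$ by $Y$ and $D$ by $\partial Y$, we may assume $Y=X$ and $D=\partial X$. Put $r=\delta(X)$. Let $W\notin\CC_X$ be a flat of $D$ of rank $j<r$. We show that $j\geq1$ and $|W|\leq s_j$. Since $s_j\leq q(j)$ and the members of $\CC_X$ lie in $\K$, this will prove that the pair is good.

Put $W_i=W\cap D_i$. The set $W_0=W\cap X$ is a flat of $X$ of rank at most $j$, so it is proper. If $W$ were tight we would have $W\subseteq\ov{W_0}$, contrary to $W\notin\CC_X$. Hence $\delta(W_0)\leq j-1$, and $|W_0|\leq q(j-1)$. By Lemma \ref{layer}(1),
\[\delta(W_i)-\delta(W_{i-1})=\delta(W\cap\ov{Y_i})-\delta(W\cap\partial Y_i)\geq0.\]
Let $J$ be the set of $i$ for which this is positive. Then $|J|\leq j$.

We claim that the support of each point of $W$ is the join of a flat of $W_0$ with some of the $Y_i$, $i\in J$. This holds for points of $W_0$, and we continue by induction on $i$. A point $w\in W_i\setminus W_{i-1}$ has support $Y_i$, so we may suppose $i\notin J$. Let $V=\cl_D(W\cap\partial Y_i)$. Then $V\subseteq W\cap\ov{Y_i}$ and
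\[\delta(V)\geq\delta(V\cap\partial Y_i)=\delta(W\cap\partial Y_i)=\delta(W\cap\ov{Y_i}).\]
Since $V$ is a flat, $V=W\cap\ov{Y_i}$, and so $w\in V$. The support of $W\cap\partial Y_i$ is thus $Y_i$. As this set lies in $W_{i-1}$, the flat $Y_i$ is a join of supports of points of $W_{i-1}$. The claim follows.

By the claim and (\ref{count}), the points of $W$ have at most $2^j(q(j-1)+1)^{j-1}$ different supports. Each such support $Z$ is a proper flat of $X$, because $W_0$ is proper and $D=\partial X$. So $W\cap\ov Z$ is a proper subflat of $W$ and lies in $\K$, and hence has at most $q(j-1)$ elements. Therefore
\[|W|\leq2^j(q(j-1)+1)^{j-1}q(j-1)\leq s_j.\]
Finally, if $|X|\leq s_r$, then (\ref{count}) gives $|\partial X|\leq s_r+(s_r+1)^rq(r-1)\leq t_r$.
\end{proof}

Let $(X,\CC)$ be a good pair. A \textbf{round} on $(X,\CC)$ goes through the proper flats $Y$ of $X$ in order. If $Y\in\CC$, it adds nothing, so that $\ov Y=Y$. If $Y\notin\CC$, it chooses $\ov Y\in\E_0(\partial Y,\CC_Y)$ and attaches it freely over $\partial Y$. By Lemma \ref{layer}(2), the chosen structures are the closures of the flats $Y$ at all later stages. We call the final structure $X'$ an \textbf{outcome}, and write $\CC(X')$ for the family $\CC_X$ computed in $X'$.

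\begin{prop}\label{round}
Let $(X,\CC)$ be a good pair of rank $r$.
\begin{enumerate}
\item Each pair $(\partial Y,\CC_Y)$ at which a round makes a choice is small and good, of rank less than $r$. For each outcome $X'$, the pair $(X',\CC(X'))$ is good of rank $r$, and it is small if $|X|\leq s_r$.
\item In each $D\in\E(X,\CC)$, the substructure $\partial X$ is an outcome. For an outcome $X'$, the members of $\E(X,\CC)$ with $\partial X=X'$ are exactly the members of $\E(X',\CC(X'))$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Lemma \ref{size}. Let $D\in\E(X,\CC)$. For a proper flat $Y$, the closure $\ov Y$ has rank less than $r$ and so lies in $\K$. It equals $Y$ if $Y\in\CC$. By Lemma \ref{layer}(1), $X'=\partial X$ is an outcome, and $D$ is a completion of $(X',\CC(X'))$. Conversely, a completion of $(X',\CC(X'))$ is a thickening of $X$ in which the proper flats of $X$ have the same closures as in $X'$. So it lies in $\E(X,\CC)$ and has $\partial X=X'$.
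\end{proof}

\section{Invariant Keisler measures and forking}\label{keisler}

Let $C\subseteq A,B$ be flats of $\M_q$, with fixed enumerations. Put $X_A=A\oplus_CB$, and let $\CC^A$ consist of the flats of $A$ and the flats of $B$. If $A\neq C$ and $B\neq C$, then Lemma \ref{free} shows that $(X_A,\CC^A)$ is a good pair with $|X_A|\leq s_{\delta(X_A)}$. Otherwise $X_A$ is $A$ or $B$, and we set $\E_0(X_A,\CC^A)=\{X_A\}$.

\begin{lemma}\label{types}
The map $B'\mapsto\cl(AB')$ gives a bijection between the types $\tp(B'/A)$ extending $\tp(B/C)$ with $d(B'/A)=d(B/C)$, and the members of $\E_0(X_A,\CC^A)$ up to isomorphism over $X_A$.
\end{lemma}
\begin{proof}
For $B'\equiv_CB$ we have
\[d(AB')\leq\delta(A\cup B')\leq\delta(A)+\delta(B)-\delta(A\cap B')\leq\delta(A)+\delta(B)-\delta(C).\]
So $d(B'/A)=d(B/C)$ if and only if $A\cup B'$ is a free amalgam over $C$ and $\cl(AB')$ is a thickening of it. The rest follows from Fact \ref{generic}.
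\end{proof}

The next proof adapts to the lattice of flats the uniform measures built from disjoint $n$-amalgamation in \cite{CT,Kr}; see also \cite[\S5.2]{BJM}.

\begin{prop}\label{IKM}
Let $b,c$ be finite tuples from $\M_q$. There is an $\Aut(M_q/c)$-invariant Keisler measure which is positive on $\tp(b/ac)$ whenever $d(b/ac)=d(b/c)$.
\end{prop}
\begin{proof}
Let $C=\cl(c)$ and $B=\cl(bc)$, and let $A\supseteq C$ be a flat. We choose a random member of $\E_0(X_A,\CC^A)$. If $A=C$ or $B=C$, there is only one. Otherwise, run a round on $(X_A,\CC^A)$, with outcome $X'$, and finish by choosing a member of $\E_0(X',\CC(X'))$. At each flat $Y$ where there is a choice, including $Y=X_A$, choose uniformly among the isomorphism types over $\partial Y$. By Proposition \ref{round}, each of these finite sets is non-empty, and every member of $\E_0(X_A,\CC^A)$ is obtained with positive probability.

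The choice at $Y$ depends only on those at subflats of $Y$, so the resulting law does not depend on how the flats are listed. By Lemma \ref{types}, we get a distribution $\nu_A$ on types over $A$, which is positive on each extension of $\tp(B/C)$ of the same dimension.

If $A\subseteq A'$, then $X_A\leq X_{A'}$, and we may list the flats of $X_A$ first. Hence $\nu_{A'}$ restricts to $\nu_A$. So the $\nu_A$ define a Keisler measure, which is $\Aut(M_q/C)$-invariant because the construction depends only on isomorphism types. Project it to the coordinates of $b$, and average its finitely many conjugates under $\Aut(M_q/c)$.
\end{proof}

\begin{theorem}\label{FO}
Let $q$ be admissible. Then $\M_q$ is supersimple, and $\tp(b/ac)$ forks over $c$ if and only if $d(b/ac)<d(b/c)$. Moreover, $F(A)=\OO(A)$ for every small set $A$.
\end{theorem}
\begin{proof}
The first sentence is a standard property of such constructions, but it follows quickly here. If $d(b/ac)=d(b/c)$, then $\tp(b/ac)$ does not fork over $c$, by Proposition \ref{IKM} and $F(c)\subseteq\OO(c)$. So $\tp(b/A)$ does not fork over any finite $c\subseteq A$ minimising $d(b/c)$, and the theory is supersimple.

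Suppose $d(b/ac)<d(b/c)$, or equivalently $d(a/bc)<d(a/c)$. By free amalgamation, choose $a_i\equiv_ca$ for $i<\omega$ with $d(a_i/ca_{<i})=d(a/c)$. If $b'a_i\equiv_cba$ for $n$ values of $i$, and $a^*$ lists those $a_i$, then
\[d(b'/c)\geq d(a^*/c)-d(a^*/b'c)\geq n\big(d(a/c)-d(a/bc)\big)\geq n.\]
So $n\leq d(b/c)$, and $\tp(b/ac)$ divides over $c$.

Finally, suppose $\phi(x,a)$ does not fork over $A$. Choose a solution $b$ independent from $a$ over $A$, and a finite $c\subseteq A$ over which $\tp(b/A)$ does not fork. By transitivity, $d(b/ac)=d(b/c)$. Proposition \ref{IKM} gives a $c$-invariant, and so $A$-invariant, measure which is positive on $\phi(x,a)$.
\end{proof}

\section{A non-archimedean dimension-measure}\label{nonarch}

To obtain Fubini's theorem, the weight of a flat must not depend on the way it was built. We therefore replace the uniform choices of the last section by weights attached to isomorphism types.

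Let $\E$ be a class of finite extensions of $X$, closed under isomorphism over $X$, and let $f$ be a function on $\E$ invariant under such isomorphisms. We write
\[\wsum_{D\in\E}f(D)=\sum_{[D]}\frac{f(D)}{|\Aut(D/X)|},\]
where $[D]$ runs over isomorphism classes over $X$. Equivalently, for each $n$ we sum over the members of $\E$ with domain $X\sqcup\{1,\dots,n\}$ and divide by $n!$. If $D$ is built in stages which can be recovered from $D$ and $X$, then $\wsum$ may be computed as an iterated $\wsum$ over the stages. This is because $n$ labels can be shared among stages of sizes $n_1,\dots,n_k$ in $n!/(n_1!\cdots n_k!)$ ways. All infinite sums below converge $\eps$-adically in $\Q[[\eps]]$.

Let $\Lambda=\Q(\eps)\cap\Q[[\eps]]$ be the ring of rational functions with no pole at $0$. Given an isomorphism-invariant function $u:\K\to1+\eps\Lambda$ with $u(\emptyset)=1$, we put
\[m(D)=\eps^{|D|}\prod_{G\leq D}u(G),\qquad m(X,\CC)=\eps^{|X|}\prod_{G\in\CC}u(G),\]
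for $D\in\K$ and good pairs $(X,\CC)$. These are positive elements of $\Q(\eps)$.

We say that a statement holds for \textbf{sufficiently fast} $q$ if there is a function $Q$ such that it holds whenever $q(r)\geq Q(q(0),\dots,q(r-1))$ for all $r\geq1$.

\begin{theorem}\label{weights}
For sufficiently fast $q$, the function $u$ can be chosen so that every small good pair satisfies
\begin{equation}\label{norm}
\wsum_{D\in\E_0(X,\CC)}m(D)=m(X,\CC).
\end{equation}
\end{theorem}

The first two steps of the proof imitate the Poisson statistics of extensions in a sparse random graph at a threshold; compare \cite{Sp}. The third is an $\eps$-adic version of Carath\'eodory's argument for making a solution to finitely many linear equations finitely supported.

\begin{proof}
Let $r\geq1$. Suppose that $q(0),\dots,q(r-1)$ and the values of $u$ in ranks less than $r$ have been chosen, and that (\ref{norm}) holds in these ranks. These data determine the good pairs of rank $r$, which of them are small, their completions and rounds, and the elements $m(X,\CC)$.

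Let $\mathcal{D}$ be the class of $D\in\K_{r-1}$ with $\delta(D)=r$, with no bound on size. For $D\in\mathcal{D}$, let $\PP_D$ be the family of all its proper flats. Then $(D,\PP_D)$ is a good pair.

\medskip
\noindent\emph{Step 1: formal weights.} There are unique elements $m^\infty(D)\in\eps^{|D|}\Q[[\eps]]$, for $D\in\mathcal{D}$, such that
\begin{equation}\label{formal}
m^\infty(D)=m(D,\PP_D)-\wsum_{D'\in\E(D,\PP_D),\ D'\neq D}m^\infty(D').
\end{equation}
Indeed, modulo $\eps^N$ they vanish for $|D|\geq N$, and (\ref{formal}) determines the rest by downward induction on $|D|$. They are invariant under isomorphism, and $m^\infty(D)\in\eps^{|D|}(1+\eps\Q[[\eps]])$.

\medskip
\noindent\emph{Step 2: the formal weights satisfy all the equations.} For a good pair of rank $r$, small or not, put
\[\Delta(X,\CC)=\Big(\wsum_{D\in\E(X,\CC)}m^\infty(D)\Big)-m(X,\CC).\]
We claim that $\Delta(X,\CC)=0$.

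Let $X'$ be an outcome of a round on $(X,\CC)$. The flats of $X'$ with support in $\CC$ are exactly the members of $\CC$. Grouping the other members of $\CC(X')$, and the points of $X'\setminus X$, by their supports gives
\begin{equation}\label{product}
\frac{m(X',\CC(X'))}{m(X,\CC)}=\prod_Y\frac{m(\ov Y)}{m(\partial Y,\CC_Y)},
\end{equation}
where $Y$ runs over the proper flats of $X$ outside $\CC$. We sum (\ref{product}) over the choices made in the round, starting from the last. By Proposition \ref{round}(1) and (\ref{norm}) in lower ranks, each factor sums to $1$. Hence
\[\wsum_{X'}m(X',\CC(X'))=m(X,\CC).\]
Together with Proposition \ref{round}(2), this yields
\begin{equation}\label{contract}
\Delta(X,\CC)=\wsum_{X'}\Delta(X',\CC(X')).
\end{equation}
If $X'=X$, then $\CC(X')=\PP_X$, and the corresponding term vanishes by (\ref{formal}). All other terms come from good pairs with $|X'|>|X|$. Now $\Delta(X,\CC)$ is always divisible by $\eps^{|X|}$. If it is always divisible by $\eps^{|X|+k}$, then (\ref{contract}) shows that it is always divisible by $\eps^{|X|+k+1}$. This proves the claim.

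\medskip
\noindent\emph{Step 3: truncation.} Let $\mathcal{S}$ be the finite set of isomorphism types of small good pairs of rank $r$, and let $b\in\Lambda^{\mathcal{S}}$ have coordinates $m(X,\CC)$. For $D\in\mathcal{D}$, define $v_D\in\Q^{\mathcal{S}}$ as follows. Its $(X,\CC)$-coordinate is the sum of $1/|\Aut(D'/X)|$ over the isomorphism classes over $X$ of those $D'\in\E(X,\CC)$ which are isomorphic to $D$. Summing over isomorphism types in $\mathcal{D}$, Step 2 says that
\[\sum_Dm^\infty(D)\,v_D=b.\]
Let $V\subseteq\Q^{\mathcal{S}}$ be the span of all the $v_D$, and fix $E_1,\dots,E_k\in\mathcal{D}$ whose vectors form a basis of $V$. Let $q(r)$ be any integer which is at least $t_r,|E_1|,\dots,|E_k|$, and put $N=q(r)+1$.

Let $p(D)\in\Q[\eps]$ be the part of $m^\infty(D)$ of degree less than $N$. It is zero when $|D|>q(r)$. The vector $b-\sum_Dp(D)v_D$ has entries in $\eps^N\Lambda$, and each of its Taylor coefficients lies in $V$. It therefore equals $\sum_iz_iv_{E_i}$, where the $z_i$ are rational linear combinations of its entries. In particular, $z_i\in\eps^N\Lambda$.

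Define $m(E_i)=p(E_i)+z_i$, and $m(D)=p(D)$ for the other $D\in\mathcal{D}$ with $|D|\leq q(r)$. Then $\sum_{|D|\leq q(r)}m(D)v_D=b$, which is (\ref{norm}) in rank $r$. For these $D$ we have $|D|<N$, so $m(D)\in\eps^{|D|}(1+\eps\Lambda)$. We may thus set $u(D)=m(D)/m(D,\PP_D)\in1+\eps\Lambda$.
\end{proof}

\begin{theorem}\label{measurable}
For sufficiently fast $q$, the structure $\M_q$ is $R$-measurable, with dimension $d$, for every non-archimedean ordered field $R$.
\end{theorem}
\begin{proof}
It is enough to treat $R=\Q(\eps)$. Take $m$ from Theorem \ref{weights}. For a finite tuple $a$ with closure $A$, put
\[\mu(a)=\frac{m(A)}{|\Aut(A/a)|},\qquad\mu(b/a)=\frac{\mu(ab)}{\mu(a)}.\]
If $b$ is algebraic over $a$, then $\mu(b/a)=[\Aut(A/a):\Aut(A/ab)]$ is the number of conjugates of $b$ over $a$.

Let $a$ and $b$ be tuples which both contain $c$. We claim that
\begin{equation}\label{amalg}
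\sum\mu(ab')=\frac{\mu(a)\mu(b)}{\mu(c)},
\end{equation}
where the sum is over the types $\tp(b'/a)$ extending $\tp(b/c)$ with $d(b'/a)=d(b/c)$. These are the equations of \cite[Corollary 2.20]{Ma1}.

Suppose first that $a,b,c$ enumerate flats $A,B,C$. If $A=C$ or $B=C$, the claim is trivial. Otherwise, by Lemma \ref{types} and (\ref{norm}), the left side is
\[\wsum_{D\in\E_0(X_A,\CC^A)}m(D)=m(X_A,\CC^A)=\frac{m(A)m(B)}{m(C)},\]
since the flats common to $A$ and $B$ in $X_A$ are those of $C$.

In general, extending $b$ by a tuple $e$ from $\cl(b)$ multiplies both sides of (\ref{amalg}) by the number of conjugates of $e$ over $b$. The equation is symmetric in $a$ and $b$, so we may assume that they enumerate flats $A$ and $B$. Let $C=\cl(c)$. Each map $b\mapsto b'$ restricts to some $\sigma\in\Aut(C/c)$, and the $b'$ with a given $\sigma$ form one complete type over $C$. By the case of flats, each $\sigma$ contributes $m(A)m(B)/m(C)$. The total is $m(A)m(B)/\mu(c)$, which proves (\ref{amalg}).

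Now let $S\neq\emptyset$ be definable over $c$. Let $\dim S$ be the largest value of $d(b/c)$ for $b\in S$. Let $\mu(S)$ be the sum of $\mu(b/c)$ over the finitely many types over $c$ in $S$ which attain it. By (\ref{amalg}), enlarging $c$ changes neither value, so $h=(\dim,\mu)$ is well defined, and $\mu(S)>0$.

Axiom (1) of Definition \ref{Rmeas} holds by invariance and $\omega$-categoricity. Axiom (2) holds because $\mu$ counts conjugates on algebraic types, and axiom (3) is immediate. For axiom (4), let $f:S\to T$ be definable over $c$. Choose a realisation $e$ of each type over $c$ in $T$. The types over $c$ in $S$ correspond to the pairs consisting of such an $e$ and a type over $ce$ in $f^{-1}(e)$. If $f(b)=e$, then
\[d(b/c)=d(b/ce)+d(e/c),\qquad\mu(b/c)=\mu(b/ce)\,\mu(e/c).\]
Summing over the types of largest dimension gives (4).
\end{proof}

\begin{remark}\label{indep}
The measure also has the probabilistic independence property on which \cite{Ma2} relies. Let $A_1,A_2,B$ be flats with $A_1\cap A_2=C\subseteq B$, and let $\nu$ be the $\Q(\eps)$-valued probability measure which $h$ induces on $\tp(B/C)$. Then
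\[\nu(\phi_1\wedge\phi_2)=\nu(\phi_1)\nu(\phi_2)\]
whenever $\phi_i$ has parameters in $A_i$. To see this, put $A=\cl(A_1A_2)$. As in (\ref{product}), the measure $\nu$ over $A$ is given by the process of Proposition \ref{IKM}, with weight $m(\ov Y)/\big(m(\partial Y,\CC_Y)\,|\Aut(\ov Y/\partial Y)|\big)$ for the choice at $Y$. The type over $A_i$ is decided at the flats of $X_{A_i}$. The flats common to $X_{A_1}$ and $X_{A_2}$ are those of $B$, where no choice is made.
\end{remark}

\section{The counterexample}\label{example}

We now work with $3$-hypergraphs, and let $\delta(X)$ be the number of vertices minus the number of edges. In this section we assume only that $q(0)=0$ and $q(j+1)\geq2q(j)+1$, which holds for admissible $q$. An $n$-tuple of vertices $c$ is \textbf{independent} if $d(c)=n$. Any two vertices of an edge have the third in their closure. For admissible $q$, Theorem \ref{FO} shows that $\M_q$ has $SU$-rank $1$ and that $d$ is $SU$-rank.

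Let $c=(c_1,\dots,c_k)$ be independent, with closure $G$. A \textbf{chain} over $c$ is the extension of $G$ by new vertices $y_0,\dots,y_k$ and the edges $\{y_{i-1},c_i,y_i\}$ for $1\leq i\leq k$. Suppose a subset $Y\not\subseteq G$ contains $e$ of the new edges and $e+t$ of the new vertices. Then $t\geq1$ and $e\leq|Y\cap G|$. So $\delta(Y)=\delta(Y\cap G)+t$ and
\[|Y|\leq2q(\delta(Y\cap G))+t\leq q(\delta(Y)).\]
Thus the chain lies in $\K$ and has $G$ as a flat, and so it embeds over $G$ as a flat of $\M_q$. There the $y_i$ are interalgebraic over $c$.

The next lemma is well known, and we include a proof for completeness.

\begin{lemma}\label{notone}
For admissible $q$, the hypergraph $\M_q$ is not one-based.
\end{lemma}
\begin{proof}
Let $c=(c_1,c_2)$ enumerate a flat. Embed a chain over $c$ as a flat, and put $p=(y_0,y_2)$. Then $d(p/c)=1$. Take a second chain $y_0',y_1',y_2'$ with the same type over $\acl^{eq}(c)$, independent from the first over $c$, and put $p'=(y_0',y_2')$. By Lemma \ref{types}, the union $X$ of the two chains is a free amalgam and $\cl(X)$ is a thickening of it. So $d(pp')=d_X(pp')$.

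Deleting the four vertices of $pp'$ turns the four edges of $X$ into a $4$-cycle on $c_1,y_1,c_2,y_1'$. No subgraph of a cycle has more edges than vertices, so $d(pp')=4$. Hence $d(p)=2$ and $p$ is independent from $p'$. It follows that
\[\acl^{eq}(p)\cap\acl^{eq}(c)\subseteq\acl^{eq}(p)\cap\acl^{eq}(p')=\acl^{eq}(\emptyset).\]
But $\tp(p/c)$ forks over $\emptyset$.
\end{proof}

To exclude real measures we use an orientation of the edges, a device which Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} use to study the automorphism groups of such structures.

\begin{lemma}\label{notreal}
For admissible $q$, the hypergraph $\M_q$ is not $MS$-measurable.
\end{lemma}
\begin{proof}
Let $D$ be a flat of rank $n$, and call an independent $n$-subset of $D$ a basis. Since $\delta\geq0$, Hall's theorem gives an injection $e\mapsto v(e)\in e$ from the edges of $D$ to its vertices. For each edge $e$, fix a pair $e^*\subseteq e$ containing $v(e)$. If $S$ is a basis and $|S\cap e|=2$, then $S'=(S\setminus e)\cup e^*$ is a basis containing $v(e)$. The map $(S,e)\mapsto(S',v(e))$ is at most $3$-to-$1$. So on average over the bases $S$ of $D$, at most $3n$ edges meet $S$ in two vertices.

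Suppose $\M_q$ is $MS$-measurable. In an $\omega$-categorical $MS$-measurable structure the dimension may be taken to be $SU$-rank \cite[Corollary 2.22]{Ma1}. We then get a probability measure on the types of independent $n$-tuples. By Fubini, the type of such a tuple $s$ with closure $D$ has measure proportional to $1/|\Aut(D/s)|$, with a constant depending only on $D$. So, conditional on the isomorphism type of $D$, the tuple is distributed as a uniformly random ordered basis of $D$.

Let $\rho$ be the probability that a random pair lies in an edge. Some independent pair does, so $\rho>0$. By the first paragraph, $\rho\binom n2\leq3n$ for every $n$. This is impossible in $\mathbb{R}$.
\end{proof}

\begin{theorem}\label{main}
There is an $\omega$-categorical $3$-hypergraph $\M$, supersimple of $SU$-rank $1$ and not one-based, such that:
\begin{enumerate}
\item for an ordered field $R$, the structure $\M$ is $R$-measurable if and only if $R$ is non-archimedean;
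\item $F(A)=\OO(A)$ for every small set $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\M=\M_q$ for sufficiently fast $q$. Every archimedean ordered field embeds in $\mathbb{R}$, so the result follows from Theorems \ref{FO} and \ref{measurable} and Lemmas \ref{notone} and \ref{notreal}.
\end{proof}

By the \textbf{measure equations} of $\M$ we mean the equations in the unknowns $\mu(S)$ given by invariance, by axioms (2)--(4) of Definition \ref{Rmeas} with $SU$-rank as dimension, and by Remark \ref{indep}.

\begin{corollary}\label{finite}
The measure equations of the structure $\M$ above have no positive real solution. However, every finite set of them has a positive rational solution, and the whole system has a real solution in which no $\mu(S)$ is zero.
\end{corollary}
\begin{proof}
The first statement is Lemma \ref{notreal}. Finitely many positive elements of $\Q(\eps)$ remain positive when a small enough positive rational is substituted for $\eps$. All of them remain non-zero when a transcendental real is substituted.
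\end{proof}

We finish by showing that Theorem \ref{FO} needs fast growth. In a supersimple theory of $SU$-rank $1$, a non-algebraic formula in one variable does not fork over $\emptyset$. So the next result gives $F(\emptyset)\subsetneq\OO(\emptyset)$ for the familiar supersimple examples, in which $q$ is exponential.

\begin{prop}\label{growth}
If $\log\log q(n)=O(n)$, then some non-algebraic formula in one variable over the hypergraph $\M_q$ is universally measure zero.
\end{prop}
\begin{proof}
Suppose not, and fix $k\geq3$. For each independent $k$-tuple $c$, let $\phi_c(x)$ isolate the type over $c$ of the first vertex of a chain over $c$ embedded as a flat. These formulas are non-algebraic and fall into finitely many orbits. Averaging finitely many measures, we find $\eta>0$ and an invariant Keisler measure giving each $\phi_c$ measure at least $\eta$. It vanishes on finite sets, since $\acl(\emptyset)=\emptyset$.

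Let $\kappa(n)$ be the largest size of a flat of rank at most $n$. Edgeless structures lie in $\K$, so $n\leq\kappa(n)\leq q(n)$. Take $n$ large and a flat $A$ attaining $\kappa(n)$. It contains at least $(\kappa(n)-q(k))^k$ independent $k$-tuples $c$. Some $x\notin A$ satisfies $\phi_c$ for at least a proportion $\eta$ of them. The vertex $x$ is isolated in $X=A\cup\{x\}$, and $\cl(X)$ is a thickening of $X$.

Take one of these tuples $c$, with its chain $x=y_0,y_1,\dots,y_k$. The $y_i$ are interalgebraic with $x$ over $c$, so they lie outside $A$. The set $W=\{c_1,\dots,c_k,y_0,\dots,y_k\}$ has $k$ vertices outside $X$ and contains the $k$ edges of the chain. So it is tight, and its other edges lie in $X$. A tight subset of $W$ which contains $y_i$, with $i\geq1$, must then contain the edge $\{y_{i-1},c_i,y_i\}$. So the only tight subset of $W$ containing $y_k$ is $W$, and the support of $y_k$ is $\cl(c)\cup\{x\}$.

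Hence tuples with different closures give different vertices $y_k\in\cl(X)$. At most $q(k)^k$ tuples share a closure, so for large $n$,
\[\kappa(n+1)\geq\eta\left(\frac{\kappa(n)-q(k)}{q(k)}\right)^k\geq\kappa(n)^{k-1}.\]
Thus $\liminf_n\frac1n\log\log q(n)\geq\log(k-1)$. As $k$ was arbitrary, this is a contradiction.
\end{proof}

\subsection{Conclusions}

For supersimple $\omega$-categorical structures, agreement between forking and being universally measure zero implies neither one-basedness nor $MS$-measurability. In particular, the implication from $MS$-measurability to $F=\OO$ in \cite{Ma2} has no converse. Moreover, one-basedness does not follow from the axioms of measurability if either positivity or the archimedean property is removed.

Over $\mathbb{R}$, our construction breaks down in Steps 1 and 2 of Theorem \ref{weights}. For a fixed real $\eps$, the series there need not converge once the rank is large, and Lemma \ref{notreal} shows that no other choice of weights repairs this. The original question therefore remains open.

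\begin{question}[\cite{EM}]
Is every $\omega$-categorical $MS$-measurable structure one-based?
\end{question}

Densities in an ultraproduct of finite structures naturally take values in a non-archimedean field. The structures above have consistent leading-order counts in such a field, with edges of infinitesimal density.

\begin{question}
Is the hypergraph $\M_q$ pseudofinite for sufficiently fast $q$?
\end{question}

\end{document}
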